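\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\nR}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Local finiteness of Kazhdan--Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mackaay, Miemietz and Vaz conjectured that every two-sided Kazhdan--Lusztig cell of a Coxeter group of finite rank is connection-finite: inside the cell, one factor and one constituent of a product of two basis elements determine the other factor up to finitely many choices. We apply Guilhot's generalized induction to free products and obtain explicit counterexamples, with equal and with unequal parameters. We then determine, for equal parameters and all Coxeter groups of finite rank, which cells have the conjectured property. They are exactly the two-sided cells with finitely many left cells, and also exactly those whose left cells have locally finite $W$-graphs.
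\end{abstract}

\maketitle

\section{Introduction}

We study a finiteness property of the Kazhdan--Lusztig cells of an infinite Coxeter group $W$ of finite rank. Write
$$C_xC_y=\sum_{z\in W}h_{x,y,z}C_z$$
for the multiplication of the Kazhdan--Lusztig basis \cite{KL,bible}. The sum is finite, so only finitely many arrows leave a given vertex of the $W$-graph. The definitions give no such control on the arrows which \emph{arrive} at a vertex, and Lusztig showed that the $W$-graph of the affine Weyl group $\tilde B_2$ is not locally finite \cite{Lnon}.

One may hope that this does not happen inside a cell. In their work on birepresentations of Soergel bimodules, Mackaay, Miemietz and Vaz \cite{MMV} use two finiteness conditions, which they call connection-finiteness and adjoint connection-finiteness. In terms of structure constants, these ask of a set $\bc\subseteq W$ that
\begin{equation}\label{CF}
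\{w\in\bc\mid h_{w,x,z}\neq0\}\quad\text{and}\quad\{w\in\bc\mid h_{x,w,z}\neq0\}\quad\text{are finite for all }x,z\in\bc.
\end{equation}
We say that $\bc$ is \emph{connection-finite} if both hold. For equal parameters, they prove this when $\bc=\Gamma\cap\Gamma^{-1}$ and $\Gamma$ is the left cell of the longest element of a finite standard parabolic subgroup \cite[Proposition 8.13]{MMV}. They conjecture that it holds for every two-sided cell of every Coxeter group of finite rank \cite[Remark 8.14]{MMV}.

Our starting point is Guilhot's generalization \cite{Gui} of Geck's induction of cells \cite{Geck}. It replaces the Kazhdan--Lusztig basis of a left ideal by products $T_xC_u$, where $u$ runs over a set which need not be a subgroup, provided that a degree estimate holds. Guilhot obtains the estimate by playing a bounded parabolic subgroup against a generator of large weight. We play a bounded subgroup against a long element of a finite subgroup, and we keep track of the terms of degree exactly zero. This gives the following result; see Section~\ref{free}.

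\begin{Th}\label{thA}
Let $W=W'*W_K$ be the free product of a Coxeter group $W'$ and a finite Coxeter group $W_K$ with longest element $o$. Let $L$ be a positive weight function, and assume that $W'$ is bounded by some $N<L(o)$. Then, for all $g\in W'\setminus\{e\}$, we have
$$C_o\,C_{gog^{-1}o}=C_{ogog^{-1}o}+\kappa_g\,C_{og^{-1}o}+C_o$$
for some $\kappa_g\in\nZ[v,v^{-1}]$. If $W'$ is infinite, the two-sided cell of $o$ is not connection-finite, and the $W$-graph of the left cell of $o$ is not locally finite.
\end{Th}

For equal parameters this disproves the conjecture, for instance in a right-angled group of rank $4$. In these examples the arrows into $o$ come from infinitely many different right cells. Our main result says that this is the only obstruction, and that it always occurs when it can; see Sections~\ref{crit} and~\ref{rep}.

\begin{Th}\label{thB}
Let $W$ be a Coxeter group of finite rank with equal parameters, and let $\bc$ be a two-sided cell. The following are equivalent.
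\begin{enumerate}
\item $\bc$ is connection-finite.
\item The $W$-graph of every left cell in $\bc$ is locally finite.
\item The $W$-graph of some left cell in $\bc$ is locally finite.
\item $\bc$ contains only finitely many left cells.
\end{enumerate}
Moreover, the intersection of any left cell with any right cell is connection-finite.
\end{Th}

The last assertion extends \cite[Proposition 8.13]{MMV} to all such intersections. The proof of Theorem~\ref{thA} is elementary. That of Theorem~\ref{thB} needs in addition the asymptotic ring and the Hodge theory of Soergel bimodules, and we prove no analogue of it for unequal parameters.

Two ingredients have precedents. Arrows obtained by appending a distinguished involution to a word occur in Belolipetsky's study of right-angled groups \cite{Bel} and in the conjectures of Belolipetsky and Gunnells \cite{BG}, where they serve to connect elements of a cell. The arrows in Theorem~\ref{thA} are of this kind. The polynomials used in Section~\ref{rep} are modelled on Joseph's formula for the Goldie rank polynomials of a finite Weyl group \cite{Jo}.

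\section{Hecke algebras, cells and the asymptotic ring}

\subsection{Notation}
Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $\ell$ and a positive weight function $L$. Our reference is \cite{bible}. Put $\cA=\nZ[v,v^{-1}]$, $\cA_{\le0}=\nZ[v^{-1}]$ and $\cA_{<0}=v^{-1}\nZ[v^{-1}]$. The Hecke algebra $\cH$ has the $\cA$-basis $(T_w)$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. Let $\cH_{\le0}$ and $\cH_{<0}$ be the spans of the $T_w$ over $\cA_{\le0}$ and $\cA_{<0}$. The element $C_w=\sum_yP_{y,w}T_y$ is the only bar-invariant element of $T_w+\cH_{<0}$, and $\cH_{<0}$ contains no non-zero bar-invariant element. We have $P_{y^{-1},w^{-1}}=P_{y,w}$ and $h_{x,y,z}=h_{y^{-1},x^{-1},z^{-1}}$.

Let $\tau(h)$ be the coefficient of $T_e$ in $h$, so that $\tau(T_xT_y)=\delta_{x,y^{-1}}$. The group $W$ is \emph{bounded by} $N\in\nN$ if $T_xT_y\in v^N\cH_{\le0}$ for all $x,y$. The preorders $\le_L,\le_R,\le_{LR}$ and the cells are defined as in \cite[Chapter 8]{bible}. In particular $h_{x,y,z}\ne0$ implies $z\le_Ly$ and $z\le_Rx$.

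\begin{Def}
The $W$-graph of a left cell $\Gamma$ is \emph{locally finite} if, for all $s\in S$ and $z\in\Gamma$, only finitely many $w\in\Gamma$ satisfy $h_{s,w,z}\neq0$.
\end{Def}

\begin{Lem}\label{rows}
If the $W$-graph of $\Gamma$ is locally finite, then $\{w\in\Gamma\mid h_{x,w,z}\ne0\}$ is finite for all $x\in W$ and $z\in\Gamma$.
\end{Lem}

\begin{proof}
On the cell module of $\Gamma$, the element $C_x$ acts by the matrix $(h_{x,w,z})_{z,w\in\Gamma}$. The matrices with finitely many non-zero entries in each row and each column form an $\cA$-algebra. It contains the matrices of the $C_s$, and these elements generate $\cH$.
\end{proof}

\subsection{Generalized induction}
We need the following case of \cite[Theorem 3.2 and Proposition 3.8]{Gui}. A \emph{left ideal of $W$} is a subset which is closed under going down in $\le_L$.

\begin{Th}[Guilhot]\label{ind}
Let $U\subseteq W$, and for $u\in U$ let $X_u\subseteq W$ be a set containing $e$. Assume the following.
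\begin{enumerate}
\item[(a)] $\ell(xu)=\ell(x)+\ell(u)$ for $x\in X_u$, and the sets $X_uu$ are pairwise disjoint.
\item[(b)] For each $u$, the $\cA$-span of the $T_xC_u$ with $x\in X_u$ is a left ideal of $\cH$.
\item[(c)] $P_{y,u}T_xT_y\in\cH_{<0}$ for $u\in U$, $x\in X_u$ and $y<u$.
\end{enumerate}
Then each $X_uu$ is a left ideal of $W$, and $C_{xu}\in T_xC_u+\sum_{x'\in X_u}\cA_{<0}T_{x'}C_u$.
\end{Th}

\subsection{The asymptotic ring}\label{Jring}
In this subsection $L=\ell$. Then $h_{x,y,z}\in\nN[v,v^{-1}]$ by \cite{EW1}, and $W$ is bounded by \cite{CH}. Hence Lusztig's properties P1--P15 hold \cite[Chapter 15]{bible}.

Let $\ba(z)$ be the largest degree of the $h_{x,y,z}$, and let $\gamma_{x,y,z^{-1}}\in\nN$ be the coefficient of $v^{\ba(z)}$ in $h_{x,y,z}$. Let $\Delta(z)=-\deg P_{e,z}$ and $\cD=\{z\mid\ba(z)=\Delta(z)\}$. The asymptotic ring $J$ has a basis $(t_w)$ with $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$. For a two-sided cell $\bc$, let $J_\bc$ be the $\cA$-span of the $t_w$ with $w\in\bc$. We use the following facts from \cite[Chapters 14, 15 and 18]{bible}.

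\begin{enumerate}
\item[\textbf{J1.}] $\ba(z)\le\Delta(z)$. If $z\le_{LR}y$ then $\ba(z)\ge\ba(y)$, with equality only if $z\sim_{LR}y$. If $z\le_Ly$ and $z\sim_{LR}y$ then $z\sim_Ly$, and likewise for $\le_R$.
\item[\textbf{J2.}] Each left cell and each right cell contains exactly one $d\in\cD$. We have $d^2=e$, the leading coefficient of $P_{e,d}$ is $1$, and $t_dt_w=t_w$ for $w\sim_Rd$.
\item[\textbf{J3.}] $\gamma_{x,y,z}=\gamma_{y,z,x}$. We have $t_xt_y\neq0$ if and only if $x\sim_Ly^{-1}$, and each $t_z$ which occurs in $t_xt_y$ satisfies $z\sim_Ly$. A two-sided cell is stable under inversion, and each of its left cells meets each of its right cells.
\item[\textbf{J4.}] For $x\in W$, the $\cA$-linear map
$$\theta_x:J_\bc\to J_\bc,\qquad t_w\mapsto\sum_{z\in\bc}h_{x,w,z}t_z,$$
commutes with right multiplication by $J_\bc$.
\end{enumerate}
Property \textbf{J4} is obtained from P15 by taking the coefficient of degree $\ba(\bc)$ in the second indeterminate.

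\section{Induction in a free product}\label{free}

\subsection{The induced basis}
We keep the hypotheses of Theorem~\ref{thA} and put $a=L(o)$. Thus $S=S'\sqcup K$, and $st$ has infinite order for $s\in S'$ and $t\in K$. Each element of $W$ is uniquely an alternating product of non-trivial elements of $W'$ and of $W_K$, which we call its syllables. Lengths add in this product. Let $X$ consist of $e$ and of the elements whose last syllable lies in $W'$. This is the set of minimal representatives of $W/W_K$. Let $\cH'$ be the Hecke algebra of $W'$.

By \cite[Chapter 12]{bible} we have $C_o=\sum_{k\in W_K}v^{L(k)-a}T_k$ and $T_kC_o=C_oT_k=v^{L(k)}C_o$ for $k\in W_K$. Hence
$$C_o^2=\pi C_o,\qquad\text{where}\quad\pi=\sum_{k\in W_K}v^{2L(k)-a}\in v^a(1+\cA_{<0}).$$

\begin{Prop}\label{basis}
The set $U=oW'$, with $X_u=X$ for all $u\in U$, satisfies the hypotheses of Theorem~\ref{ind}.
\end{Prop}

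\begin{proof}
Condition (a) follows from the uniqueness of the syllables. For $g\in W'$, the element
$$C_oC_g=\sum_{k\in W_K,\ g'\in W'}v^{L(k)-a}P_{g',g}T_{kg'}$$
is bar-invariant and lies in $T_{og}+\cH_{<0}$. So it equals $C_{og}$. Since the $T_xC_o$ with $x\in X$ span $\cH C_o$, the $T_xC_{og}$ span $\cH C_{og}$. This is (b).

For (c), let $y=kg'<og$ and $x\in X$, so that $P_{y,og}=v^{L(k)-a}P_{g',g}\in\cA_{<0}$. If $k\ne e$ then $T_xT_y=T_{xy}$. If $k=e$, write $x=x'g''$, where $g''$ is the last syllable of $x$ (and $x'=g''=e$ if $x=e$). Then $T_xT_y=T_{x'}(T_{g''}T_{g'})\in v^N\cH_{\le0}$, while $P_{y,og}\in v^{-a}\cA_{\le0}$. We conclude because $N<a$.
\end{proof}

Put $\cN=\sum_{x\in X}\cA_{<0}T_xC_o\subseteq\cH_{<0}$, and write $\equiv$ for congruence modulo $\cN$. Theorem~\ref{ind} gives
\begin{equation}\label{cong}
C_{xo}\equiv T_xC_o\qquad(x\in X).
\end{equation}
Two congruent bar-invariant elements are equal.

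\subsection{Proof of Theorem~\ref{thA}}
Fix $g\in W'\setminus\{e\}$ and put $p=P_{e,g}=P_{e,g^{-1}}\in\cA_{<0}$. Separate the constant terms:
$$C_g=p+D,\qquad C_{g^{-1}}=p+D',\qquad C_o=v^{-a}+E.$$
The elements $D$, $D'$, $E$ lie in $T_g+\cH_{<0}$, $T_{g^{-1}}+\cH_{<0}$, $T_o+\cH_{<0}$ respectively, and none of them involves $T_e$. An alternating product of them is therefore computed by concatenating syllables. There is a unique decomposition
$$\pi p=\kappa+\beta,\qquad\overline\kappa=\kappa,\quad\beta\in\cA_{<0}.$$
We shall see that $\kappa_g=\kappa$.

\smallskip
\emph{Step 1.} The element
$$Y=C_oC_{g^{-1}}C_o-\kappa C_o=C_oD'C_o+\beta C_o$$
is bar-invariant, and $Y\equiv T_{og^{-1}}C_o$. By \eqref{cong}, $Y=C_{og^{-1}o}$.

\smallskip
\emph{Step 2.} We have
$$C_gY=C_gED'C_o+ZC_o,\qquad\text{where}\quad Z=v^{-a}C_gD'+\beta C_g.$$
Since $N<a$, the element $Z$ lies in $\cH'\cap\cH_{<0}$, so $ZC_o\in\cN$. Hence $C_gY\equiv T_{gog^{-1}}C_o$. As $C_gY$ is bar-invariant, it equals $C_{gog^{-1}o}$.

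\smallskip
\emph{Step 3.} By Step 2,
$$C_oC_{gog^{-1}o}=C_oDED'C_o+p\,C_oED'C_o+C_oZC_o.$$
The first term is congruent to $T_{ogog^{-1}}C_o$. Since $C_oE=(\pi-v^{-a})C_o$, the second term is
$$(\kappa+\beta-v^{-a}p)(Y-\beta C_o)\equiv\kappa Y-\kappa\beta C_o.$$
For the third term, note that $C_oT_{g'}C_o$ is an $\cA_{\le0}$-combination of the $T_xC_o$, $x\in X$, for every $g'\in W'\setminus\{e\}$. As $Z\in\cH'\cap\cH_{<0}$, we get $C_oZC_o\equiv\pi\tau(Z)C_o$. Now $\tau(C_gD')=\sum_{g'\neq e}P_{g',g}^2\in1+\cA_{<0}$, and therefore
$$\pi\tau(Z)=\pi v^{-a}\tau(C_gD')+\beta(\kappa+\beta)\in1+\kappa\beta+\cA_{<0}.$$
The two terms in $\kappa\beta$ cancel, and we obtain
$$C_oC_{gog^{-1}o}\equiv C_{ogog^{-1}o}+\kappa\,C_{og^{-1}o}+C_o.$$
Both sides are bar-invariant, so they are equal. This proves the formula.

\smallskip
\emph{Step 4.} Put $w_g=gog^{-1}o$. We have shown that $h_{o,w_g,o}=1$, so $o\le_Lw_g$. Also $w_g\le_Lo$, because $w_g$ has a reduced expression ending in $o$. Thus the elements $w_g$, which are pairwise distinct, all lie in the left cell of $o$. Likewise $h_{w_g^{-1},o,o}=1$ and $w_g^{-1}\sim_Ro$. If $W'$ is infinite, both sets in \eqref{CF} are infinite for $x=z=o$. By Lemma~\ref{rows}, the $W$-graph of the left cell of $o$ is not locally finite. \qed

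\begin{Rem}
From $o\le_Lw_g\le_{LR}og^{-1}\le_Ro$ we see that $oW'$ lies in the two-sided cell of $o$. By Proposition~\ref{basis} and Theorem~\ref{ind}, its elements lie in the pairwise disjoint left ideals $Xog$. So this two-sided cell has infinitely many left cells when $W'$ is infinite, in agreement with Theorem~\ref{thB}.
\end{Rem}

\section{The criterion for local finiteness}\label{crit}

In this section and the next, $L=\ell$ and $\bc$ is a two-sided cell. Put $\cD_\bc=\cD\cap\bc$, and let $\Phi_d$ be the right cell of $d\in\cD_\bc$. By \textbf{J2}, the set $\cD_\bc$ indexes both the left cells and the right cells of $\bc$. For $x\in W$ and $z\in\bc$ put
$$\Sigma(x,z)=\{w\in\bc\mid h_{x,w,z}\neq0\}.$$
By \textbf{J1}, this set lies in the left cell of $z$. We examine it one right cell at a time.

\begin{Lem}\label{onecell}
Let $x\in W$, $z\in\bc$ and $d\in\cD_\bc$. Then
$$\sum_{w\in\Phi_d}h_{x,w,z}\,t_{w^{-1}}=t_{z^{-1}}\,\theta_x(t_d).$$
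In particular $\Sigma(x,z)\cap\Phi_d$ is finite. If moreover $x\sim_Rz$, this set is non-empty if and only if $\theta_x(t_d)\ne0$.
\end{Lem}

\begin{proof}
Let $w\in\Phi_d$. By \textbf{J2} and \textbf{J4} we have $\theta_x(t_w)=\theta_x(t_d)t_w$. Taking the coefficient of $t_z$ and using \textbf{J3}, we get
$$h_{x,w,z}=\sum_{y\in\bc}h_{x,d,y}\gamma_{y,w,z^{-1}}=\sum_{y\in\bc}h_{x,d,y}\gamma_{z^{-1},y,w}.$$
This is the coefficient of $t_{w^{-1}}$ in $t_{z^{-1}}\theta_x(t_d)$. Every $y$ which contributes lies in the left cell $\Phi_d^{-1}$ of $d$, and hence so does every term of that product. This proves the identity. Its right-hand side is a finite sum.

Suppose that $x\sim_Rz$. Each $t_y$ occurring in $\theta_x(t_d)$ satisfies $y\sim_Rx$ by \textbf{J1}, so $t_{z^{-1}}t_y\ne0$ by \textbf{J3}. All coefficients lie in $\nN[v,v^{-1}]$, so no cancellation occurs.
\end{proof}

The following statement is proved in Section~\ref{rep}.

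\begin{Prop}\label{key}
If $\cD_\bc$ is infinite, there exists $x\in\bc$ such that $\theta_x(t_d)\neq0$ for infinitely many $d\in\cD_\bc$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thB}]
Assume (4). By Lemma~\ref{onecell}, $\Sigma(x,z)$ is finite for all $x\in W$ and $z\in\bc$. Taking $x\in S$ gives (2), and (2) implies (3). Taking $x\in\bc$ gives the finiteness of the second set in \eqref{CF}. That of the first follows by inversion, so (1) holds.

Assume that (4) fails. Let $x$ be as in Proposition~\ref{key}, and let $\Gamma$ be any left cell in $\bc$. By \textbf{J3} there is $z\in\Gamma$ with $z\sim_Rx$. By Lemma~\ref{onecell}, the set $\Sigma(x,z)\subseteq\Gamma$ meets infinitely many right cells. So (1) fails. By Lemma~\ref{rows}, the $W$-graph of $\Gamma$ is not locally finite, so (2) and (3) fail.

Finally, the intersection of a left cell and a right cell lies in a single right cell, and so does its inverse. It satisfies \eqref{CF} by Lemma~\ref{onecell} and inversion.
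\end{proof}

\section{A finite-dimensional representation attached to a cell}\label{rep}

To prove Proposition~\ref{key}, we construct a finite-dimensional semisimple representation of $W$ which detects every element of $\cD_\bc$ and on which all lower cells act as zero.

\subsection{Soergel bimodules}
Let $\fh$ be the real realization of $W$ used in \cite{EW1,EW3}. The roots $\alpha_s\in\fh^*$ are linearly independent, so are the coroots $\alpha_s^\vee\in\fh$, and $\langle\alpha_s,\alpha_t^\vee\rangle=-2\cos(\pi/m_{st})$. Call $\lambda\in\fh^*$ \emph{dominant} if all $\langle\lambda,\alpha_s^\vee\rangle$ are strictly positive, and define dominant elements of $\fh$ in the same way. Let $R=\Sym(\fh^*)$, with $R_j=\Sym^j(\fh^*)$ placed in degree $2j$.

Let $B_w$ be the indecomposable Soergel bimodules, and write $BB'$ for $B\otimes_RB'$. For $f\in R$, let $m_f$ be the endomorphism of $BB'$ which multiplies by $f$ between the two factors. We use the following results.

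\begin{enumerate}
\item[\textbf{S1.}] The split Grothendieck ring of Soergel bimodules is $\cH$, with $[B_w]=C_w$, and the endomorphisms of $B_w$ of degree $0$ are scalars \cite{So,EW1}.
\item[\textbf{S2.}] Write $P_{e,w}=v^{-d_1}+\dots+v^{-d_r}$ with $\Delta(w)=d_1\le\dots\le d_r$. Then $\Hom^\bullet(R,B_w)$ and $\Hom^\bullet(B_w,R)$ are free over $R$, and each has a basis in degrees $d_1,\dots,d_r$ \cite{So,EW1}.
\item[\textbf{S3.}] The category of Soergel bimodules is pivotal, and the dual of $B_w$ is $B_{w^{-1}}$. A loop labelled $B_s$ around $f\in R$ has the value $f-s(f)$ \cite{EW2}.
\item[\textbf{S4.}] (Relative hard Lefschetz \cite[Theorem 1.2]{EW3}.) For $\lambda$ dominant and $i\geq0$, the map $m_\lambda^i$ induces an isomorphism from the perverse cohomology of $B_xB_y$ in degree $-i$ to that in degree $i$.
\item[\textbf{S5.}] (Local hard Lefschetz \cite{Wi}.) Let $w\neq e$ and let $\mu\in\fh$ be dominant. Form the matrix of the composition pairing $\Hom^\bullet(B_w,R)\times\Hom^\bullet(R,B_w)\to R$ in the bases of \textbf{S2}, and apply the homomorphism $R\to\nR[\zeta]$ which sends $\lambda\in\fh^*$ to $\langle\lambda,\mu\rangle\zeta$. The resulting matrix has elementary divisors $\zeta^{d_1},\dots,\zeta^{d_r}$.
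\end{enumerate}
The matrix in \textbf{S5} is that of the map from the costalk of $B_w$ at $e$ to its stalk. Williamson states the theorem as hard Lefschetz for $\zeta$ on the cokernel of this map. This says that each generator of the stalk in degree $-d_i$ accounts for a summand $\nR[\zeta]/(\zeta^{d_i})$, which is the form given above.

\subsection{The action on polynomials}
Let $c_w\in\nZ[W]$ be the image of $C_w$ under the ring homomorphism given by $v\mapsto1$ and $T_s\mapsto-s$. Then
\begin{equation}\label{spec}
c_s=1-s,\qquad c_xc_y=\sum_zh_{x,y,z}(1)\,c_z.
\end{equation}
For a Soergel bimodule $B$ with dual $B^\vee$, let $\mathrm{cup}_B:R\to BB^\vee$ and $\mathrm{cap}_B:BB^\vee\to R$ be the adjunction morphisms. They have degree $0$, and they are non-zero if $B\ne0$. The value of a loop labelled $B$ around $f\in R$ is
$$\mathrm{tr}_B(f)=\mathrm{cap}_B\circ m_f\circ\mathrm{cup}_B\in R.$$
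Because the category is pivotal, $\mathrm{tr}_B$ depends only on the isomorphism class of $B$. It is additive in $B$, it is unchanged by grading shifts, and $\mathrm{tr}_{BB'}=\mathrm{tr}_B\circ\mathrm{tr}_{B'}$. So $B\mapsto\mathrm{tr}_B$ defines a ring homomorphism on $\cH$. It sends $v$ to the identity and, by \textbf{S3}, $C_s$ to $1-s$. It follows that
\begin{equation}\label{loop}
\mathrm{tr}_{B_w}(f)=c_w(f)\qquad(w\in W,\ f\in R).
\end{equation}

\begin{Lem}\label{vanish}
If $j<\ba(w)$ then $c_w(R_j)=0$.
\end{Lem}

\begin{proof}
Let $f\in R_j$, and decompose $B_wB_{w^{-1}}$ into shifts of bimodules $B_z$ with $z\le_{LR}w$. By \eqref{loop}, $c_w(f)$ is a sum of composites $R\to B_z\to R$ of homogeneous maps, of total degree $2j$. By \textbf{S2} and \textbf{J1}, a non-zero composite of this kind has degree at least $2\Delta(z)\ge2\ba(z)\ge2\ba(w)>2j$.
\end{proof}

\begin{Lem}\label{nonvanish}
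Let $d\in\cD\setminus\{e\}$ and $a=\ba(d)$. If $\lambda\in\fh^*$ and $\mu\in\fh$ are dominant, then the polynomial $c_d(\lambda^a)$ does not vanish at $\mu$.
\end{Lem}

\begin{proof}
Fix a decomposition of $B_dB_d$ into summands $B_z(i)$. They all satisfy $|i|\le\ba(z)\le\Delta(z)$. By \textbf{S2}, a non-zero map $R\to B_z(i)$ of degree $0$ requires $i\ge\Delta(z)$. In that case $z\in\cD$ and $i=\ba(z)$, so $t_z$ occurs in $t_dt_d=t_d$. The only summand which can receive such a map is therefore $B_d(a)$, and it occurs once. Similarly, the only summand with a non-zero map of degree $0$ to $R$ is $B_d(-a)$, which also occurs once.

Let $\iota$ be the inclusion of $B_d(a)$ and $q$ the projection onto $B_d(-a)$. We have shown that
$$\mathrm{cup}_{B_d}=\iota\circ\eta,\qquad\mathrm{cap}_{B_d}=\varepsilon\circ q,$$
for non-zero maps $\eta:R\to B_d$ and $\varepsilon:B_d\to R$ of degree $a$. The composite $q\circ m_\lambda^a\circ\iota$ is an endomorphism of $B_d$ of degree $0$, hence a scalar $b$. It is the map induced by $m_\lambda^a$ between the $B_d$-isotypic parts of the perverse cohomology in degrees $-a$ and $a$. So $b\ne0$ by \textbf{S4}, and \eqref{loop} gives
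$$c_d(\lambda^a)=b\;\varepsilon\circ\eta.$$

By \textbf{J2}, the degrees in \textbf{S2} satisfy $a=d_1<d_i$ for $i>1$. So we may take $\eta$ and $\varepsilon$ as the first basis vectors. The $(i,j)$ entry of the matrix in \textbf{S5} is a real multiple of $\zeta^{(d_i+d_j)/2}$. Every entry other than the $(1,1)$ entry is thus divisible by $\zeta^{a+1}$. The greatest common divisor of the entries is $\zeta^a$ by \textbf{S5}. Hence the $(1,1)$ entry, which is $(\varepsilon\circ\eta)(\mu)\,\zeta^a$, is non-zero.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
If $W=W_1\times W_2$, then cells and the set $\cD$ are products, and structure constants multiply. If $\bc=\bc_1\times\bc_2$ has infinitely many left cells, then so has one factor, say $\bc_1$. Suppose that $x_1\in\bc_1$ has the required property, and take $d_2\in\cD_{\bc_2}$. Since $h_{d_2,d_2,d_2}\ne0$, the element $(x_1,d_2)$ has the required property too. So we may assume that $W$ is irreducible.

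Finite and affine Coxeter groups have finitely many left cells \cite{L2}. As $\cD_\bc$ is infinite, the symmetric matrix $A=(\langle\alpha_s,\alpha_t^\vee\rangle)$ is therefore not positive semidefinite. Its off-diagonal entries are at most $0$, and it is indecomposable. By the Perron--Frobenius theorem, its smallest eigenvalue, which is negative, has an eigenvector $(n_s)$ with all $n_s>0$. Hence
$$\lambda=-\sum_sn_s\alpha_s\qquad\text{and}\qquad\mu=-\sum_sn_s\alpha_s^\vee$$
are dominant.

Let $V\subseteq\fh^*$ be the span of the roots, and let $V^0\subseteq V$ be the subspace which is orthogonal to all coroots. The $W$-module $V/V^0$ is simple \cite[Chapter V, \S4.7]{Bou}. Put $a=\ba(\bc)$ and
$$M=\Sym^a(V/V^0).$$
In characteristic zero, a tensor product of finite-dimensional semisimple representations of a group is semisimple \cite{Che}. So $M$ is semisimple. Let $\rho$ be the action of $\nR[W]$ on $M$. Its image is a finite-dimensional semisimple algebra. The representation $\rho$ has two properties.

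\begin{enumerate}
\item[(i)] If $z$ lies in a two-sided cell strictly below $\bc$, then $\rho(c_z)=0$. Indeed $\ba(z)>a$ by \textbf{J1}, and $M$ is a subquotient of $R_a$, so Lemma~\ref{vanish} applies.
\item[(ii)] If $d\in\cD_\bc$, then $\rho(c_d)\neq0$. Indeed $\bc\neq\{e\}$ and $\lambda\in V$. Evaluation at $\mu$ is a linear form on $\Sym^a(V)$ which factors through $M$, because $\mu$ is a combination of coroots. So Lemma~\ref{nonvanish} applies.
\end{enumerate}

By (i) and \eqref{spec}, the span $I$ of the $\rho(c_x)$ with $x\in\bc$ is a two-sided ideal of $\rho(\nR[W])$. An ideal of a semisimple algebra has a unit element. Write this element as a combination of the $\rho(c_x)$ with $x$ in a finite set $F\subseteq\bc$.

Let $d\in\cD_\bc$. By (ii), $\rho(c_d)$ is a non-zero element of $I$. Hence $\rho(c_xc_d)\neq0$ for some $x\in F$. By (i) and \eqref{spec}, we have $h_{x,d,z}\ne0$ for some $z\in\bc$, that is, $\theta_x(t_d)\ne0$. As $F$ is finite and $\cD_\bc$ is infinite, some $x\in F$ serves for infinitely many $d$. \qed

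\section{Examples}

\begin{Exa}\label{rank4}
Let $W'=\langle r_1,r_2\rangle$ be the infinite dihedral group. If $x=x'r$ and $y=ry'$ are reduced products with $r\in\{r_1,r_2\}$, then
$$T_xT_y=T_{x'}T_{y'}+(v^{L(r)}-v^{-L(r)})T_{x'ry'}.$$
By induction, $W'$ is bounded by $\max(L(r_1),L(r_2))$. Now take $L=\ell$ and
$$W=\langle r_1,r_2,t_1,t_2\mid r_i^2=t_i^2=(t_1t_2)^2=1\rangle.$$
Theorem~\ref{thA} applies with $N=1$ and $o=t_1t_2$. The two-sided cell of $t_1t_2$ is a counterexample to the conjecture of \cite{MMV}.

With unequal parameters one generator suffices for $W_K$. The theorem applies to the universal Coxeter group $\langle r_1,r_2,t\rangle$, with $o=t$, whenever $L(t)>\max(L(r_1),L(r_2))$.
\end{Exa}

\begin{Exa}
Let $W$ be generated by the reflections in the sides of a right-angled hyperbolic polygon, with $L=\ell$. Belolipetsky showed that $W$ has infinitely many left cells and three two-sided cells \cite{Bel}. By Theorem~\ref{thB}, one of these three is not connection-finite, and none of its left cells has a locally finite $W$-graph.
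\end{Exa}

\begin{Cor}
Let $L=\ell$. The conjecture of \cite{MMV} holds for all products of finite and affine Coxeter groups. If it fails for a standard parabolic subgroup of $W$, then it fails for $W$.
\end{Cor}

\begin{proof}
The first statement follows from Theorem~\ref{thB} and \cite{L2}. For the second, the structure constants of a standard parabolic subgroup are structure constants of $W$, and each of its two-sided cells lies in a two-sided cell of $W$.
\end{proof}

\end{document}
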